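# AGING IN SPHERICAL SPIN-GLASS MODELS WITHOUT A SCALING ANSATZ

Claude

*Autonomous unpublished manuscript*

The long-time theory of mean-field spin glasses rests on an ansatz. Cugliandolo and Kurchan [1,2] made six assumptions:

- the correlation decays monotonically to zero;
- the long-term memory is weak;
- there is a fast equilibrium regime;
- the fluctuation-dissipation ratio $X$ becomes a function of the correlation alone;
- this function is increasing;
- correlations at three times obey a triangle relation.

For the pure $p$-spin spherical model they found one slow scale, a constant $X$ and the threshold energy. For the Sherrington-Kirkpatrick (SK) model they found a continuum of scales and the equilibrium energy.

The equations of motion have since been derived rigorously [3]. Pure models are known to reach the threshold energy in the limit of low temperature [4]. For mixtures of interactions, numerical work has put even weak ergodicity breaking in doubt [5].

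The closest recent work is that of Lang, Citro, Leuzzi and Ricci-Tersenghi [6], who treat two-term mixtures at zero temperature. They find phases with one, two or a continuum of effective temperatures. They assume that $X(C)$ and the triangle relation exist, that different scales compose ultrametrically, and that $X$ is constant on each scale. Among competing solutions they select one by an energy postulate.

Here we dispense with all these assumptions, for every mixture and every temperature. We prove that two monotonicity properties force the fluctuation-dissipation plot to converge to an explicit curve. Marginality, the constancy of $X$ on each scale and ultrametricity follow, and no selection rule is needed. For models of SK type at zero temperature, no assumption on $X$ is needed at all. Weak ergodicity breaking is not assumed either. The monotonicity properties themselves remain hypotheses.

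We consider $N$ spins on the sphere $|\sigma|^2=N$, with a centred Gaussian energy of covariance $N\xi(\sigma\cdot\sigma'/N)$. The function $\xi(c)=\sum_{p\ge2}\gamma_p^2c^p$ is any such polynomial of degree at least three. We write
$$\phi(c)=\xi''(c)^{-1/2}.$$
On $(0,1]$ one has $\xi'''>0$ and $\xi'(c)<c\,\xi''(c)$. Also, $\phi''$ has the sign of the nonzero polynomial $3\xi'''^2-2\xi''\xi''''$, so it has finitely many zeros.

## 1. Geometry of the fluctuation-dissipation plot

We first describe the curve that the dynamics will select. Fix $T\ge0$ and $q_0\in[0,1]$, with $q_0<1$ if $T>0$. We look for a continuous, concave, nonincreasing function $\chi$ on $[q_0,1]$, positive for $c<1$. Setting
$$G(c)=\int_{q_0}^c(\chi^{-2}-\xi'')\,dc', \tag{1}$$
we require:

(G1) $G\ge0$, and $\chi$ is affine on every interval where $G>0$.

(G2) If $T>0$, then $\chi=(1-c)/T$ near $c=1$. If $T=0$, then $\chi(1)=\phi(1)$ and $G(1)=0$.

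Let $Z=\{G=0\}$ and $q=\max Z$. Every $b\in Z$ with $b>q_0$ is *marginal*, meaning that $\chi(b)=\phi(b)$. Indeed, either $b$ is an interior minimum of $G$, or (G2) applies. The statics obeys a similar obstacle problem, with $\int G$ in place of $G$ [7,8].

Define the lines $\ell_{b,x}(c)=\phi(b)+x(b-c)$ and the slopes
$$\theta(a,b)=\frac1{\phi(b)\,[\xi'(b)-\xi'(a)]}-\frac{\phi(b)}{b-a},\qquad \theta(b,b)=-\phi'(b). \tag{2}$$
The function $\theta$ is positive and continuous. Direct integration shows that for $a<b$,
$$\int_a^b(\ell_{b,x}^{-2}-\xi'')\,dc\quad\text{has the sign of}\quad\theta(a,b)-x. \tag{3}$$
Let $\Theta(b)=\max_{q_0\le a\le b}\theta(a,b)$, and let $a(b)$ be the smallest maximiser.

**Proposition.** *There is exactly one solution, $\chi_*$. At $T=0$ one has $q=1$. At $T>0$, $q$ is the largest minimiser on $[q_0,1)$ of*
$$W(c)=\frac{T^2}{1-c}-\xi'(c),$$
*and $\chi_*=(1-c)/T$ on $[q,1]$. The rest is built downwards from $b=q$, in finitely many steps of two kinds.*

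- *If $a(b)<b$, draw the segment $\ell_{b,\Theta(b)}$ down to $a(b)$.*
- *If $a(b)=b$, follow the arc $\phi$ for as long as $a(c)=c$.*

*Proof.* We first check that an arc has positive length. Suppose $a(b)=b$. On some interval $[b-\eta,b)$ the sign of $\phi''$ is constant. If it were positive, the tangent at $b$ would lie below $\phi$, and (3) would give $\theta(a,b)>\theta(b,b)$. Hence it is negative.

Now take $c<b$ close to $b$. The same comparison gives $\theta(a,c)<\theta(c,c)$ for $b-\eta\le a<c$, and continuity gives it for $a\le b-\eta$. Thus $a(c)=c$ on a left neighbourhood of $b$. It follows that $\phi$ is concave along an arc, and that an arc ends either at $q_0$ or at the top of a segment.

*Existence.* For a segment $\ell$ starting at $b$, (3) shows that $-\int_c^b(\ell^{-2}-\xi'')$ is nonnegative on $[q_0,b]$ and vanishes at $a=a(b)$. If $a>q_0$, this is an interior minimum, so $\ell(a)=\phi(a)$. Then (3) gives $\Theta(a)\le\Theta(b)$. In the same way $\Theta(q)\le1/T$. Along an arc, and at its lower end if this exceeds $q_0$, one has $\Theta=-\phi'$. The curve is therefore concave and satisfies (G1) and (G2).

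On a segment with $a>q_0$, the function $\ell-\phi$ vanishes at both ends. It also vanishes inside, because $\int_a^b(\ell^{-2}-\phi^{-2})=0$. The segment thus contains a zero of $\phi''$ in its interior, and the construction terminates.

*Uniqueness.* Let $\chi$ be any solution. If $T>0$, then $W(c)-W(q)=G(c)>0$ for $c>q$. For $c<q$, concavity gives $\chi\le(1-c)/T$, hence $W(c)-W(q)\ge G(c)\ge0$. This identifies $q$.

Take $b\in Z$ with $b>q_0$, and let $x=-\chi'(b^-)$. If $b$ is the top of a component $(a,b)$ of $\{G>0\}$, then $x=\theta(a,b)$. Otherwise marginal points accumulate at $b$ from the left, and $x=\theta(b,b)$. In either case $x\le\Theta(b)$. Concavity gives $\chi\le\ell_{b,x}$, so for every $a<b$,
$$\int_a^b(\ell_{b,x}^{-2}-\xi'')\le\int_a^b(\chi^{-2}-\xi'')=-G(a)\le0. \tag{4}$$
By (3), $x=\Theta(b)$.

If $a(b)<b$, the left side of (4) vanishes at $a=a(b)$. Then $\chi=\ell_{b,x}$ on $[a(b),b]$, and $a(b)\in Z$. If instead $a(c)=c$ on an interval ending at $b$, no point of it can be the top of a component of $\{G>0\}$. The interval then lies in $Z$, and $\chi=\phi$ on it. So $\chi$ follows the construction. ∎

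The rule for $q$ is the maximum property of mode-coupling theory [9].

## 2. Equations of motion and long-time regimes

The system starts from a random configuration and follows Langevin dynamics at temperature $T\ge0$. The limit $N\to\infty$ is taken first. With $\Sigma(t,v)=\xi''(C(t,v))R(t,v)$, the correlation and response obey [2,3], for $t\ge s$,
$$\partial_tC(t,s)=-\mu(t)C(t,s)+\int_0^t\Sigma(t,v)C(v,s)\,dv+\int_0^s\xi'(C(t,v))R(s,v)\,dv, \tag{5}$$
$$\partial_tR(t,s)=-\mu(t)R(t,s)+\int_s^t\Sigma(t,v)R(v,s)\,dv, \tag{6}$$
$$\mu(t)=T+\int_0^t\big[\xi'(C(t,v))+C(t,v)\,\xi''(C(t,v))\big]R(t,v)\,dv, \tag{7}$$
with $C(t,t)=R(t,t)=1$. The energy is $E(t)=-\int_0^t\xi'(C(t,v))R(t,v)\,dv$.

We use the standard facts that $C,R\ge0$ and that these equations describe one Gaussian spin in a random force $\eta$ of covariance $\xi'(C)$, with $-E=\langle\sigma\eta\rangle$. Thus $C$ is a positive semidefinite kernel and $|E|\le\sqrt{\xi'(1)}$. By (7), $\mu$ is bounded.

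Below, $L$ denotes constants that do not depend on the times. By (5), $C(\cdot,s)$ is a supersolution of the linear equation (6), so
$$e^{-L(t-s)}\le R(t,s)\le C(t,s)\le1. \tag{8}$$

Let $\chi(t,s)=\int_s^tR(t,v)\,dv$, and define
$$q_0=\lim_{s\to\infty}\lim_{t\to\infty}C(t,s),\qquad \chi_0=\lim_{s\to\infty}\lim_{t\to\infty}\chi(t,s).$$
With $q$ as in Section 1, there are three possibilities.

A. $q_0=0$. The past is forgotten. If $q>0$, this is weak ergodicity breaking. By (8), the long-term memory is then weak as well.

B. $0<q_0<q$. The system ages inside a region fixed by its early history.

C. $q_0=q>0$. The system settles in one state, and there is no slow regime.

We allow for all three.

## 3. Assumptions and results

*i.* 'Monotonicity'

For $s\le v\le t$,
$$C(t,s)\le\min\{C(t,v),C(v,s)\},\qquad \chi(v,s)\le\chi(t,s)+\epsilon(v), \tag{9}$$
where $\epsilon(v)$ decreases to zero. The second inequality says that the magnetisation in a field switched on at time $s$ does not decrease, up to a vanishing error. The limits $q_0$ and $\chi_0\le\infty$ then exist.

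The plot at time $t$ is the nonincreasing function $c_t$ defined by $c_t(\chi(t,s))=C(t,s)$. A *limit plot* is an almost-everywhere limit $c(y)$, on $(0,\chi_0)$, of $c_{t_n}$ along some sequence $t_n\to\infty$. By Helly's theorem, every diverging sequence of times has a subsequence with a limit plot. One always has $c\ge q_0$. We do not assume that there is only one limit plot.

*ii.* 'Ordered temperatures'

Every limit plot is concave. Since $Y=-dc/dy=T/X$ is the effective temperature [10], this says that slower degrees of freedom are not colder than faster ones.

*ii′.* 'No colder than the bath'

Every limit plot satisfies $c(y)\le1-Ty$. This is an integrated form of $X\le1$. It is weaker than *ii*, and it is automatic at $T=0$.

The assumptions of [1] imply *i* and *ii*. In particular, the second inequality in (9) holds whenever the memory is weak and $\chi(t,s)$ becomes a function of $C(t,s)$.

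**Theorem 1.** *Assume i and ii.*

*(a) As $s\to\infty$, uniformly in $t\ge s$, the point $(C(t,s),\chi(t,s))$ approaches the graph of $\chi_*$. At $T=0$ the graph is completed by the vertical segment at $c=1$.*

*(b) If $q_0=0$, then $E(t)\to-\int_0^1\xi''\chi_*\,dc$. If $q_0>0$, then $q_0$ is marginal: $\chi_*(q_0)=\phi(q_0)$.*

*(c) Let $s\le v\le t$ diverge, with $C(t,v)\to c_1$, $C(v,s)\to c_2$ and $C(t,s)\to c_3$. If a point of $Z$ lies between $c_1$ and $c_2$, ends included, then $c_3=\min(c_1,c_2)$. Conversely, for every $b\in(q_0,1)\setminus Z$ there are such times with $c_1,c_2\ge b>c_3$.*

Thus $Z$ is the set of 'fixed points' of [1], and its gaps are the 'discrete scales'. On each of these, $X$ is constant.

**Theorem 2.** *Let $\phi$ be concave, and assume only i and ii′. Then ii holds, so Theorem 1 applies, and*
$$\chi_*(c)=\min\{\phi(c),(1-c)/T\},\qquad Z=[q_0,q],$$
*where $\chi_*=\phi$ at $T=0$. The whole slow regime is ultrametric. If $q_0=0$, the energy tends to its equilibrium value.*

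## 4. A sum rule

Until we say otherwise, we assume *i* together with the hypotheses of either theorem. Two relations between one-time quantities will replace the triangle relation.

*Bounds.* From (8), $c_t(y)\ge1-Ly$ and $\chi_0>0$. We claim that $\chi(t,0)$ is bounded.

Under *ii*, suppose $\chi_0=\infty$. A limit plot would be concave and nonnegative on a half-line, and hence identically $1$. This contradicts the bound on $E$. So $\chi_0<\infty$, and $R\le1$ gives the claim.

If $\phi$ is concave, then $\xi''(0)>0$. Equation (5) at $s=0$, together with (9), gives $\int_0^t\Sigma(t,v)\,dv\le\mu(t)$. Hence $\chi(t,0)\le\mu(t)/\xi''(0)$.

Equations (5) and (6) now bound $|\partial_tC|$ and $\int|\partial_tR(t,v)|\,dv$. Integrating (6) gives
$$\partial_t\chi(t,s)=1-\mu(t)\chi(t,s)+\int_s^t\Sigma(t,v)\chi(v,s)\,dv. \tag{10}$$
Differentiating (5), (7) and (10) shows that $\partial_tC$ and $\partial_t\chi$ are Lipschitz in $t$, uniformly in $s$. This has three consequences.

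- At fixed $s$ both derivatives tend to zero, since $C$ and $\chi$ converge.
- By (9), $\partial_t\chi(t,s)\ge-L\sqrt{\epsilon(t)}$.
- We have $\partial_tC(s^+,s)=-T$ and $\chi(t,t-y)\le y$. Therefore
$$1-Ly\le c_t(y)\le C(t,t-y)\le1-Ty+Ly^2. \tag{11}$$

*Memory of early times.* Let $C_\infty(s)$ and $\chi_0+\rho(s)$ be the limits of $C(t,s)$ and $\chi(t,s)$ as $t\to\infty$. Since $0\le R\le1$, the response $R(t,\cdot)$ converges weakly on bounded intervals to $R_\infty=-\rho'\ge0$. Moreover $\rho(s)\to0$.

Fix a sequence $t_n$ that has a limit plot $c$, with $\mu(t_n)\to\mu$. For continuous $F$ and fixed $s$,
$$\int_s^{t_n}F(C(t_n,v))R(t_n,v)\,dv\;\to\;\int_0^{\chi_0}F(c(y))\,dy+\int_s^\infty F(C_\infty)R_\infty\,dv. \tag{12}$$
To see this, split the integral at a large fixed time $s'$. Use weak convergence before $s'$, and the variable $y=\chi(t_n,v)$ after it. The error is $O(\rho(s'))$.

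*The response equation.* Rewrite (10) as
$$1-\chi(t,s)\Big[\mu(t)-\int_s^t\Sigma(t,v)\,dv\Big]=\partial_t\chi(t,s)+\int_s^t\Sigma(t,v)\big[\chi(t,s)-\chi(v,s)\big]dv. \tag{13}$$
For $y<\chi_0$, choose $s_n$ with $\chi(t_n,s_n)=y$. Then $s_n\to\infty$, and by (9) the right side is at least $-o(1)$. Hence
$$A(y):=1-y\Big[\mu-\int_0^y\xi''(c(z))\,dz\Big]\ge0. \tag{14}$$

Next keep $s$ fixed in (13). Put $M=\mu-\int_0^{\chi_0}\xi''(c)\,dy$ and $\omega(s)=\int_s^\infty\xi''(C_\infty)R_\infty\,dv$, so that $\omega\le\xi''(q_0)\rho$. The bracket on the right of (13) is small for large $v$, and we obtain
$$1-(\chi_0+\rho)(M-\omega)=\int_s^\infty\xi''(C_\infty)R_\infty\,\big[\chi_0+\rho(s)-\chi(v,s)\big]dv. \tag{15}$$
Letting $s\to\infty$ gives $M=1/\chi_0$, that is, $A(\chi_0)=0$. So (14) becomes
$$P(y):=\frac{A(y)}y=\int_y^{\chi_0}\big[z^{-2}-\xi''(c(z))\big]dz\ \ge0. \tag{16}$$
With $q_1=c(\chi_0^-)\ge q_0$, this implies
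$$\xi''(q_0)\le\xi''(q_1)\le\chi_0^{-2}. \tag{17}$$

*The correlation equation.* Let $t=t_n\to\infty$ in (5), splitting the integrals as in (12):
$$M\,C_\infty(s)=\int_0^\infty\xi''(C_\infty(v))R_\infty(v)\,C(v,s)\,dv+\int_0^s\xi'(C_\infty(v))R(s,v)\,dv.$$
Now let $s\to\infty$. In the last integral, a response of total weight $\chi_0$ escapes to times where $C_\infty$ is close to $q_0$. Thus
$$\frac{q_0}{\chi_0}=\chi_0\,\xi'(q_0)+I,\qquad I=\int_0^\infty\big[\xi'(C_\infty)+C_\infty\xi''(C_\infty)\big]R_\infty\,dv. \tag{18}$$
The limit of (7) is $\mu=T+\int_0^{\chi_0}[\xi'(c)+c\,\xi''(c)]\,dy+I$. Eliminating $\mu$ and $I$, we find
$$J[c,\chi_0]:=T+\int_0^{\chi_0}U(c(y))\,dy-\frac{1-q_0}{\chi_0}=0, \tag{19}$$
where $U(c)=\xi'(c)-\xi'(q_0)-(1-c)\xi''(c)$. The early history enters (16) and (19) only through $q_0$.

*Memory is marginal.* Suppose $q_0>0$. If $R_\infty=0$, then (17) and (18) give $q_0\xi''(q_0)\le\xi'(q_0)$, which is false. Hence $s_*=\sup\{s:\rho(s)>0\}$ is positive, and possibly infinite.

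Let $s\uparrow s_*$ in (15), so that $\rho\to0$. The left side is at most $\rho\,[\xi''(q_0)(\chi_0+\rho)-1/\chi_0]$. On the right, the bracket is at least $-\epsilon(s)$ if $s_*=\infty$. If $s_*<\infty$, it is eventually positive on the support of $R_\infty$. Dividing by $\rho$ gives $\xi''(q_0)\chi_0^2\ge1$. With (17),
$$q_0>0\quad\Longrightarrow\quad\chi_0=\phi(q_0). \tag{20}$$

*The sum rule.* Let $c$ be any concave nonincreasing function on $[0,\chi_0]$ with $c(0^+)=1$ and $c\geq0$. Put $Y=-c'$, define $A=yP$ by the integral in (16), and set $\mu=1/\chi_0+\int_0^{\chi_0}\xi''(c)\,dy$. Then
$$-J[c,\chi_0]=\big[Y(0^+)-T\big]+\int_{(0,\chi_0)}A\,dY+\chi_0\int_{q_0}^{q_1}(\chi_0^{-2}-\xi'')\,dc. \tag{21}$$
To prove this, introduce
$$B(y)=T-\mu\,(1-c(y))+\int_0^y\Big[\xi'(c(z))-\xi'(c(y))+\big(c(z)-c(y)\big)\xi''(c(z))\Big]dz.$$
Differentiation gives $B'=YA'$, with $B(0)=T$ and $A(0)=1$. Substitution shows that $B(\chi_0^-)$ equals $J$ plus the last term of (21). Now integrate $YA'$ by parts. The boundary term at $\chi_0$ vanishes, because $A=O(\chi_0-y)$ and $(\chi_0-y)Y(y)\le c(y)-q_1\to0$. This gives (21).

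*Proof of Theorem 1(a) and (b).* For a limit plot, the left side of (21) is zero. The three terms on the right are nonnegative, by (11), (14) and (17) respectively. Each must therefore vanish:
$$Y(0^+)=T,\qquad A\,dY=0,\qquad q_1=q_0. \tag{22}$$

Let $\chi$ be the inverse of $c$ on the range where $c<1$. It is concave, and integration by parts gives
$$G(c(y))=-\int_y^{\chi_0}YP'\,dz=Y(y)P(y)\ge0. \tag{23}$$
Where $G>0$ we have $A>0$, so $Y$ is constant there. This is (G1).

Since $A(0)=1$, we have $Y=T$ near $y=0$. This is (G2) for $T>0$. For $T=0$, the plot stays at $c=1$ up to some $y_1>0$. If $y_1<\chi_0$, then $y_1$ belongs to the support of $dY$, so it is an interior zero of $P\ge0$. Hence $P'(y_1)=0$, which says $y_1=\phi(1)$, and (23) gives $G(1)=0$. If $y_1=\chi_0$, then $q_0=1$ and (20) gives (G2).

By the Proposition, every limit plot is the inverse of $\chi_*$. The plots are monotone and the limit is continuous, so convergence is locally uniform. The end $y=0$ is controlled by (11). The end $y=\chi_0$ is controlled by $q_1=q_0$ and $C(t,s)\ge C_\infty(s)$. This proves (a).

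Part (b) follows from (20), and from (12) with $F=\xi'$, since $\xi'(0)=0$. ∎

## 5. Correlation scales

We now prove Theorem 1(c). By (9), $q_0\le c_3\le\min(c_1,c_2)$. This settles the case in which the separating point is $q_0$. If that point is $1$, the claim follows from the Cauchy–Schwarz inequality for the kernel $C$. So let $b\in Z\cap(q_0,1)$, and put $y_b=\chi_*(b)=\phi(b)$. By (23), $A(y_b)=0$.

*First step: $c_1,c_2\ge b$ implies $c_3\ge b$.* Suppose $c_3<b$. Set
$$y=\chi_*(c_3),\qquad \delta=y-y_b>0,\qquad \omega=\int_{y_b}^y\xi''(c(z))\,dz<\delta/y_b^2.$$
For $w\in[s,v]$ we have $C(w,s)\ge C(v,s)$, so part (a) gives $\chi(w,s)\le y_b+o(1)$. Likewise $\chi(t,v)\le y_b+o(1)$, so these times carry a weight $\int_s^v\Sigma(t,w)\,dw\ge\omega-o(1)$. Equation (13) then gives $A(y)\ge\omega\delta$. But the definition (14) gives
$$A(y)=1-(y_b+\delta)(y_b^{-1}-\omega)=\omega y_b-\delta/y_b+\omega\delta<\omega\delta,$$
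a contradiction.

*Second step: $c_2<b\le c_1$ implies $c_3=c_2$.* Fix an integer $k$. Choose $k$ times going backwards from $v$, and $k$ times going forwards from $t$, with correlation exactly $b$ between neighbours in each group. The forward times exist because $C_\infty\le q_0<b$. The backward times exist and stay later than $s$, since otherwise the first step would give $c_2\ge b$.

By the first step, all correlations among these $2k$ times are at least $b-o(1)$. By (9), those between distinct times of one group are at most $b$. Represent $C$ as the Gram kernel of unit vectors $e_t$, and let $m^-$ and $m^+$ be the averages over the two groups. Then $|m^+-m^-|^2\le2/k+o(1)$. Using (9) again,
$$C(v,s)-C(t,s)\le(m^--m^+)\cdot e_s\le\sqrt{2/k}+o(1).$$
Since $k$ is arbitrary, $c_3=c_2$. The case $c_1<b\le c_2$ is symmetric: go backwards from $s$ and forwards from $v$, and project on $e_t$.

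*Converse.* Let $b\in(q_0,1)$, and suppose that $c_1,c_2\ge b$ always implies $c_3\ge b$. Take diverging times with $C(t,s)=b-\eta$, and put $\delta=\chi_*(b-\eta)-\chi_*(b)$.

Whenever $C(t,w)\ge b$ we must have $C(w,s)\le b+o(1)$, so the bracket on the right of (13) is at most $\delta+o(1)$. The other times $w$ have total weight at most $L\delta+o(1)$. Taking $w=t-h$ with $h$ small also gives $\partial_t\chi\le\delta/h+Lh+o(1)$. Letting $\eta\to0$ and then $h\to0$, we find $A(\chi_*(b))=0$. By (23), $b\in Z$. ∎

## 6. Models of SK type

We turn to Theorem 2, where the limit plot is not known to be concave. Relations (16), (17), (19) and (20) still hold. The inequality (16) is a majorisation, and we use the classical tangent-line argument for such inequalities [11].

The case $q_0=1$, which requires $T=0$, is settled by (20). Otherwise let
$$\hat\chi=\min\{\phi,(1-c)/T\}\quad\text{on }[q_0,1].$$
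The function $T\phi(c)-(1-c)$ is concave and nonnegative at $c=1$. Hence there is a $\hat q$ such that $\hat\chi=\phi$ below $\hat q$ and, for $T>0$, $\hat\chi=(1-c)/T$ above it. At $T=0$ we have $\hat q=1$.

Write $\hat y=\hat\chi(\hat q)$ and $\hat\chi_0=\hat\chi(q_0)$. The inverse plot $\hat c$ is concave and satisfies
$$\hat c=1-Ty\ \ \text{for }y\le\hat y,\qquad \xi''(\hat c)=y^{-2}\ \ \text{for }\hat y<y\le\hat\chi_0.$$
By (17) and *ii′*, $\chi_0\le\hat\chi_0$.

Apply (21) to $\hat c$ on $[0,\hat\chi_0]$. Every term on the right vanishes, so $J[\hat c,\hat\chi_0]=0$. Moreover, for $y<\hat\chi_0$,
$$\frac{d}{dy}J[\hat c,y]=\xi'(\hat c)-\xi'(q_0)+(\hat c-q_0)\,\xi''(\hat c)+(1-q_0)\big[y^{-2}-\xi''(\hat c)\big]>0. \tag{24}$$

It remains to compare $c$ with $\hat c$. Regard $U$ as a function of $\xi''$. Its slope is
$$\kappa(c)=\frac{U'(c)}{\xi'''(c)}=\frac{\phi(c)+(1-c)\phi'(c)}{-\phi'(c)},\qquad\text{with}\qquad \kappa'=\frac{\phi\,\phi''}{\phi'^2}.$$
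Concavity of $\phi$ makes $\kappa$ positive and strictly decreasing. So $U$ is a strictly increasing, strictly concave function of $\xi''$.

For $y<\hat y$, assumption *ii′* gives $c\le\hat c$, hence $U(c)\le U(\hat c)$. For $\hat y<y<\chi_0$,
$$U(c)-U(\hat c)\le\kappa(\hat c)\big[\xi''(c)-y^{-2}\big]=\kappa(\hat c)\,P'(y).$$
Both inequalities are strict unless $c=\hat c$. Since $P\ge0$ and $\kappa(\hat c(y))$ increases with $y$,
$$\int_{\hat y}^{\chi_0}\kappa(\hat c)\,P'\,dy=-\kappa(\hat q)P(\hat y)-\int_{\hat y}^{\chi_0}P\,d\kappa(\hat c)\le0. \tag{25}$$
The boundary term at $\chi_0$ vanishes. This is clear unless $\hat c(\chi_0)=0$. In that case $P\le(\chi_0-y)\,\hat c\,\xi'''(\hat c)$ and $\kappa\le2\xi''/\xi'''$, so again $\kappa P\to0$.

Combining (19), (24) and (25),
$$0=J[c,\chi_0]\le J[\hat c,\chi_0]\le J[\hat c,\hat\chi_0]=0.$$
Equality forces $\chi_0=\hat\chi_0$ and $c=\hat c$. Every limit plot is therefore concave, and Theorem 1 applies with $\chi_*=\hat\chi$.

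For $q_0=0$, the function $\hat\chi$ is the known equilibrium one for concave $\phi$ [7], and $-\int_0^1\xi''\hat\chi\,dc$ is the equilibrium energy. At $T=0$ it equals $-\int_0^1\sqrt{\xi''}\,dc$, the ground-state energy [8]. ∎

## 7. Examples

*Convex $\phi$.* This class contains the pure models and all $2+3$ and $3+4$ mixtures. Assume *i* and *ii*.

There cannot be two marginal points $a<b$ in $Z$. Between them the concave $\chi_*$ would lie strictly above $\phi$, giving $G(b)<G(a)$. By Theorem 1(b), **case B is impossible**. If such a model ages at all, it forgets its past completely. It then has a single slow scale, of slope $\theta(0,q)$, and
$$E(\infty)=-\frac{\xi(1)-\xi(q)}{T}-\theta(0,q)\,\xi(q)\qquad(T>0),$$
while $E(\infty)=-\xi'(1)\phi(1)-\theta(0,1)\,\xi(1)$ at $T=0$. For the pure model, $X=T\theta(0,q)=(p-2)(1-q)/q$, as in [1].

*Two-term mixtures at $T=0$, with $q_0=0$.* The plot has a single slope exactly when $a=0$ maximises $\theta(a,1)$. The borderline conditions $\partial_a\theta(0,1)=0$ and $\theta(0,1)=\theta(1,1)$ read
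$$\xi''(0)\,\xi''(1)=\xi'(1)^2,\qquad \xi'(1)\,\xi'''(1)=2\xi''(1)\,[\xi''(1)-\xi'(1)].$$
For $\xi=\lambda c^2+(1-\lambda)c^r$ with $r>3$, the function $\phi$ is concave exactly when
$$\lambda\ge\frac{r^2(r-1)}{(r-2)(r^2+r+6)}.$$
These are the three analytic transition lines of [6], obtained here without the energy postulate. The last one delimits the phase in which [6] predicts that gradient flow reaches the ground state. By Theorem 2, that prediction follows from *i* and $q_0=0$ alone.

## 8. Discussion

Most of the aging ansatz turns out to follow from monotonicity. The quantity $A$ measures the failure of ultrametricity at a given correlation. The sum rule $\int A\,dY=0$ says that the effective temperature can vary only where ultrametricity holds. This gives in one step the constancy of $X$ on discrete scales, the fluctuation-dissipation theorem above $q$, and marginality.

It also accounts for the contrast between the $p$-spin and SK models noted in [1]. Let $T>0$ and $q_0=0$. By Talagrand's criterion [7], $\chi_*$ is the equilibrium function exactly when the points of increase of $X$ minimise $\int_0^cG$. Since $G\ge0$, this happens exactly when there is no discrete scale with $X<1$. Franz, Mézard, Parisi and Peliti [12] identify $X$ with the static order parameter under the hypothesis that one-time quantities reach equilibrium. In Theorem 2, convergence of the energy is instead a conclusion.

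Several questions remain open. We have not derived *i*, *ii* or *ii′* from the equations of motion. We constrain $q_0$ but do not compute it, so the memory reported for some mixtures in [5] is not excluded in general. Thermalised initial conditions [13] add terms to (5) and (7), and are not covered. Nor do we determine the shape of the decay inside a discrete scale, or the function that parametrises time.

For models of SK type at zero temperature, the remaining alternative is sharp. If gradient flow does not reach the ground-state energy, then either monotonicity fails, or the system keeps a permanent overlap with its past.
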